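\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\textbf{A Short Proof That RBM in a Wedge Is a Dirichlet Process}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Z$ be reflected Brownian motion (RBM) in a wedge of angle $\xi$ with angles of reflection $\theta_1,\theta_2$, and let $\alpha=(\theta_1+\theta_2)/\xi$. Lakner, Reed and Zwart used excursion theory to show that for $1<\alpha<2$ one has $Z=X+Y$, with $X$ a Brownian motion and $Y$ of zero energy. We give a short proof directly from the submartingale problem. It rests on one explicit map which satisfies the boundary conditions and stays within a bounded distance of the identity. Rescaling this map produces both $X$ and the estimates needed for $Y$. The same map gives short proofs of their two companion results, on the strong $p$-variation of $Y$ and on the extended Skorokhod problem.
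\end{abstract}

\section{Introduction and Main Results}

Fix $0<\xi<2\pi$ and consider the wedge $S=\{(r,\theta):r\ge0,\ 0\le\theta\le\xi\}$, written in polar coordinates. Its edges are the closed rays $\partial S_1$ and $\partial S_2$ at angles $0$ and $\xi$, with inward unit normals $n_1$ and $n_2$. Reflected Brownian motion (RBM) in $S$ is a planar Brownian motion that is pushed in a fixed direction $v_j$ whenever it meets $\partial S_j\setminus\{0\}$. We scale $v_j$ so that $v_j\cdot n_j=1$. The angle $\theta_j\in(-\pi/2,\pi/2)$ between $n_j$ and $v_j$ counts as positive when $v_j$ leans toward the vertex, and we put
\[
\alpha=\frac{\theta_1+\theta_2}{\xi}.
\]

To make this precise, let $Z$ be the coordinate process on the space $C_S$ of continuous paths $\R_+\to S$, and let $\M_t=\sigma(Z(s),s\le t)$ and $\M=\sigma(Z(s),s\ge0)$. Write $D_j=v_j\cdot\nabla$. The class $C^2(S)$ consists of the functions with a $C^2$ extension to a neighborhood of $S$, and $C^2_b(S)$ of those that are bounded on $S$ together with their first and second derivatives.

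\begin{definition}[Varadhan and Williams \cite{VW}]\label{def:sub}
Probability measures $\{P^z,z\in S\}$ on $(C_S,\M)$ solve the submartingale problem if the following hold under each $P^z$.
\begin{enumerate}
\item $Z(0)=z$ almost surely.
\item If $f\in C_b^2(S)$ is constant near the origin and $D_jf\ge0$ on $\partial S_j$ for $j=1,2$, then
\[
M^f(t)=f(Z(t))-\frac12\int_0^t\Delta f(Z(s))\,ds
\]
is an $\M_t$-submartingale.
\item The set $\{t:Z(t)=0\}$ almost surely has Lebesgue measure zero.
\end{enumerate}
\end{definition}

For $\alpha<2$ there is exactly one solution, and $z\mapsto P^z(A)$ is Borel for every $A\in\M$ \cite{VW}. We use the filtration of \cite{Wrec,LRZ}. That is, for a probability measure $\mu$ on $S$ we complete $\M$ under $P^\mu=\int P^z\mu(dz)$ and add all the resulting null sets to $\M_t$. Intersecting over $\mu$ gives $\F$ and $\F_t$.

\subsection{Dirichlet Process Result}

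Williams \cite{Wsemi} showed that $Z$ fails to be a semimartingale when $1\le\alpha<2$. A weaker decomposition survives, as was proved by Kang and Ramanan \cite{KR} for $\alpha=1$ and by Lakner, Reed and Zwart \cite{LRZ} for $1<\alpha<2$. For a partition $\pi=\{t_0<\dots<t_n\}\subset[0,T]$, let $\|\pi\|=\max_i(t_i-t_{i-1})$.

\begin{definition}
A continuous process $Y$ has zero energy if, for every $T>0$,
\begin{equation}\label{energy}
\sum_{i=1}^n|Y(t_i)-Y(t_{i-1})|^2\longrightarrow0
\end{equation}
in probability along every sequence of partitions $\pi\subset[0,T]$ with $\|\pi\|\to0$. A Dirichlet process is the sum of a local martingale and a continuous adapted process of zero energy that starts at $0$.
\end{definition}

Our purpose is to give a simple proof of the main theorem of \cite{LRZ}.

\begin{theorem}\label{thm:main}
Let $1<\alpha<2$. There are continuous $\F_t$-adapted processes $X$ and $Y$, not depending on the starting point, such that $Z=X+Y$ and the following holds. For every $z\in S$, on $(C_S,\F,\F_t,P^z)$ the process $X$ is a standard planar Brownian motion started at $z$ and $Y$ has zero energy. Thus $Z$ is a Dirichlet process under every $P^z$.
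\end{theorem}

\noindent We prove \eqref{energy} in $L^1$, which is the mode of convergence in F\"ollmer's original definition \cite{Fol}.

The proof in \cite{LRZ} has three stages. It assembles $X$ from pieces of the path between stopping times. It then shows that $(Z,Y)$ solves a Skorokhod problem on each excursion from the vertex. Finally, it builds a random time change that makes $Y$ H\"older continuous, using the theorem of Williams \cite{Wloc} that the inverse local time at the vertex is a stable subordinator.

We replace all three stages by one construction. There are explicit maps $F_\eps$, within $O(\eps)$ of the identity, that vanish near the vertex and satisfy $D_jF_\eps=0$ on $\partial S_j$. Hence $F_\eps(Z)$ is a martingale plus a drift of size $O(1/\eps)$. Letting $\eps\to0$ in the martingale gives $X$. Taking $\eps=\sqrt{t-s}$ shows that the increments of $Z$, and so of $Y$, are at most of Brownian size. Since $Y$ moves only on a closed null set of times, the Cauchy--Schwarz inequality gives \eqref{energy}. The argument uses textbook martingale theory \cite{KS}. It does not use local times, excursions, the Skorokhod problem or the Markov property.

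Several ingredients have precedents. Kang and Ramanan \cite{KR} deduce zero energy from a moment bound on the increments of $Y$, and our last step follows this principle. In their work the driving Brownian motion is given, and the bound is a hypothesis, verified through continuity of the extended Skorokhod map. Testing with functions of the distance to the boundary goes back to Stroock and Varadhan \cite{SV}, and adding a small corrector to a test function is a familiar device in limit theorems \cite{PSV}. Our formula for $Y$ is an analogue of the principal value drift of a Bessel process of dimension less than one \cite{Ber}.

\subsection{Strong $p$-Variation Result}

For $p>0$ and an interval $I$, let $V_p(Y,I)$ be the supremum of $\sum_i|Y(t_i)-Y(t_{i-1})|^p$ over all $t_0<\dots<t_n$ in $I$. The maps $F_\eps$ also yield the following refinement from \cite{LRZ}.

\begin{theorem}\label{thm:var}
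Let $1<\alpha<2$ and $T>0$.
\begin{enumerate}
\item If $p>\alpha$, then $V_p(Y,[0,T])<\infty$ $P^z$-a.s.\ for every $z\in S$.
\item If $0<p\le\alpha$, then $V_p(Y,[0,T])=\infty$ $P^0$-a.s.
\end{enumerate}
\end{theorem}

\subsection{Extended Skorokhod Problem Result}

Fix a closed convex cone $V\subset\R^2$. Put $d(0)=V$, $d(x)=\R_+v_j$ for $x\in\partial S_j\setminus\{0\}$, and $d(x)=\{0\}$ in the interior of $S$. Following Ramanan \cite{Ram}, c\`adl\`ag paths $(\phi,\eta)$ solve the extended Skorokhod problem (ESP) for $\psi$ if $\phi=\psi+\eta$ takes values in $S$, $\eta(0)=0$, each jump $\eta(t)-\eta(t-)$ lies in $d(\phi(t))$, and
\begin{equation}\label{esp}
\eta(t)-\eta(s)\in\overline{\mathrm{co}}\Big[\bigcup_{u\in(s,t]}d(\phi(u))\Big],\qquad 0\le s<t.
\end{equation}
Here $\overline{\mathrm{co}}$ denotes the closed convex hull. The third result of \cite{LRZ} is the following.

\begin{theorem}\label{thm:esp}
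Let $1<\alpha<2$, $z\in S$ and $\mathcal C=\overline{\mathrm{co}}(V\cup\R_+v_1\cup\R_+v_2)$. The ESP for $X$ is $P^z$-a.s.\ solvable if and only if $\mathcal C=\R^2$, and then $(Z,Y)$ is $P^z$-a.s.\ a solution.
\end{theorem}

\subsection{Organization of the Paper}

Section \ref{sec:map} introduces the maps $F_\eps$, Section \ref{sec:X} constructs $X$, and Section \ref{sec:main} completes the proof of Theorem \ref{thm:main}. The two companion results are proved afterwards, in Sections \ref{sec:var} and \ref{sec:esp}.

From now on $1<\alpha<2$, so that $\xi<\theta_1+\theta_2<\pi$. The vectors $-v_1$ and $-v_2$ have polar angles
\begin{equation}\label{angles}
\theta_1-\pi/2<0\qquad\text{and}\qquad \xi+\pi/2-\theta_2>\xi,
\end{equation}
which differ by less than $\pi$. In particular, $v_1$ and $v_2$ are linearly independent. The letter $C$ denotes a constant that may change from line to line. Unless stated otherwise, it depends only on $\xi,\theta_1,\theta_2$.

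\section{Results Related to an Approximation of the Identity}\label{sec:map}

Let $\rho_j(x)$ be the distance from $x\in S$ to $\partial S_j$, and let $\rho=\min(\rho_1,\rho_2)$. Denote by $\N$ the algebra of those $f\in C^2(S)$ that are constant near the origin and satisfy $D_jf=0$ on $\partial S_j$ for $j=1,2$.

\begin{lemma}\label{lem:F}
There are a map $F:S\to\R^2$ with components in $\N$ and a constant $K\ge1$ such that $F(x)-x$ is bounded together with its first and second derivatives, $F(x)=x$ when $\rho(x)>K$, and
\begin{equation}\label{lap}
\Delta F(x)=2\sum_{j=1}^2(1-\rho_j(x))_+\,v_j\qquad\text{when }|x|>K.
\end{equation}
\end{lemma}

\begin{proof}
We first correct the identity along the edges by setting
\[
G(x)=x+\frac13\sum_{j=1}^2(1-\rho_j(x))_+^3\,v_j .
\]
Then $|G(x)-x|\le c:=|v_1|+|v_2|$. Choose $R$ so large that, for $x\in S$ with $|x|>R$, at most one $\rho_j(x)$ is less than $2$, and that one equals $n_j\cdot x$. In the region $|x|>R$ the map $G$ is $C^2$ with bounded first and second derivatives, its Laplacian is the right side of \eqref{lap}, and
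\[
D_jG=v_j-(v_j\cdot n_j)v_j=0\quad\text{on }\partial S_j .
\]
We now collapse the remaining region to a point. Take a smooth $H:\R^2\to\R^2$ with $H(y)=0$ for $|y|\le R+c+1$ and $H(y)=y$ for $|y|\ge R+c+2$, and put $F=H\circ G$. Then $F=0$ for $|x|\le R+1$, and $F=G$ for $|x|\ge K:=R+2c+2$. The chain rule gives $D_jF=0$ on all of $\partial S_j$. The other claims follow, since $\rho(x)\le|x|$.
\end{proof}

\begin{lemma}\label{lem:mart}
For $f,g\in\N$ and $z\in S$, the process $M^f$ is a continuous local martingale on $(C_S,\F,\F_t,P^z)$, and $\langle M^f,M^g\rangle_t=\int_0^t(\nabla f\cdot\nabla g)(Z(s))\,ds$.
\end{lemma}

\begin{proof}
If $f$ has compact support, apply Condition 2 of Definition \ref{def:sub} to $f$ and $-f$. Passing from $\M_t$ to $\F_t$ adds only null sets. For general $f$, take $\chi\in C_c^\infty(\R^2)$ equal to $1$ near $0$. The functions $f\,\chi(F/n)$ lie in $\N$, have compact support, and agree with $f$ on any given bounded set for large $n$. So $M^f$ is a local martingale.

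Since $fg\in\N$, the finite variation part of $f(Z)g(Z)$ is $\frac12\int\Delta(fg)(Z)\,ds$. By It\^o's product rule it is also $\frac12\int(f\Delta g+g\Delta f)(Z)\,ds+\langle M^f,M^g\rangle$. Comparing the two gives the bracket.
\end{proof}

For $\eps>0$ let $F_\eps(x)=\eps F(x/\eps)$. Its components lie in $\N$, and by Lemma \ref{lem:F},
\begin{equation}\label{bounds}
|F_\eps(x)-x|\le C\eps,\qquad |\nabla F_\eps(x)-I|+\eps|\Delta F_\eps(x)|\le C\,1\{\rho(x)\le K\eps\},
\end{equation}
where $\nabla F_\eps$ is the Jacobian matrix. Define $X^\eps$ and $Y^\eps$, path by path, through
\begin{equation}\label{decomp}
F_\eps(Z)=X^\eps+Y^\eps,\qquad Y^\eps(t)=\frac12\int_0^t\Delta F_\eps(Z(s))\,ds=\frac1{2\eps}\int_0^t(\Delta F)(Z(s)/\eps)\,ds .
\end{equation}
By Lemma \ref{lem:mart} and \eqref{bounds}, under every $P^z$ the process $X^\eps$ is a square integrable martingale whose brackets grow at rate at most $C$. We draw two consequences.

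\begin{lemma}\label{lem:mom}
For $z\in S$ and $0\le s<t$, we have $E^z|Z(t)-Z(s)|^4\le C(t-s)^2$.
\end{lemma}

\begin{proof}
By \eqref{bounds}, \eqref{decomp} and the Burkholder--Davis--Gundy inequality, the $L^4$ norm of $Z(t)-Z(s)$ is at most $C(\eps+\sqrt{t-s}+(t-s)/\eps)$. Take $\eps=\sqrt{t-s}$.
\end{proof}

The second consequence is known \cite[Lemma 4.2]{Wrec}, but it takes only a few lines here.

\begin{lemma}\label{lem:null}
For every $z\in S$, the closed set $B=\{t:Z(t)\in\partial S\}$ has Lebesgue measure zero $P^z$-a.s.
\end{lemma}

\begin{proof}
Fix $T>0$. Since $X^\eps$ is a martingale, \eqref{bounds} and Lemma \ref{lem:mom} give
\begin{equation}\label{mean}
|E^zY^\eps(T)|=|E^zF_\eps(Z(T))-F_\eps(z)|\le C(\sqrt T+\eps).
\end{equation}
As $\eps\to0$, the bounded function $(\Delta F)(x/\eps)$ tends to $2v_j$ for $x\in\partial S_j\setminus\{0\}$, and to $0$ for all other $x\in S$. Hence $\eps E^zY^\eps(T)\to\ell_1v_1+\ell_2v_2$, where $\ell_j$ is the expected time spent in $\partial S_j\setminus\{0\}$ before $T$. By \eqref{mean} the limit is zero, so $\ell_1=\ell_2=0$ by linear independence. Condition 3 of Definition \ref{def:sub} takes care of the vertex.
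\end{proof}

\section{Identification of $X$}\label{sec:X}

By Lemma \ref{lem:null} and bounded convergence, for each $z\in S$ and $T>0$,
\[
m_z(\eps,T):=E^z\int_0^T1\{\rho(Z(s))\le K\eps\}\,ds\ \downarrow\ 0\qquad\text{as }\eps\downarrow0 .
\]

\begin{proposition}\label{prop:X}
There is a continuous $\F_t$-adapted process $X$ with $X(0)=Z(0)$ such that, with $Y=Z-X$, the following hold for every $z\in S$.
\begin{enumerate}
\item For all $\eps,T>0$,
\begin{equation}\label{conv}
E^z\sup_{t\le T}\big(|X^\eps(t)-X(t)|^2+|Y^\eps(t)-Y(t)|^2\big)\le C\big(\eps^2+m_z(\eps,T)\big).
\end{equation}
\item $X$ is a standard Brownian motion started at $z$ on $(C_S,\F,\F_t,P^z)$.
\item $Y$ is constant on every compact interval disjoint from $B$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $0<\delta\le\eps$. By \eqref{bounds}, $|F_\eps-F_\delta|\le C\eps$ and $|\nabla F_\eps-\nabla F_\delta|\le C1\{\rho\le K\eps\}$. Lemma \ref{lem:mart} and Doob's inequality therefore give
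\begin{equation}\label{cauchy}
E^z\sup_{t\le T}|X^\eps(t)-X^\delta(t)|^2\le C\big(\eps^2+m_z(\eps,T)\big).
\end{equation}

To obtain one limit for all starting points, let $\eps_k(z)$ be the largest $\eps\in\{2^{-n}:n\ge k\}$ with $m_z(\eps,k)\le4^{-k}$. This is Borel in $z$ and non-increasing in $k$. Let $A\in\M$ be the event that the adapted processes $X^{\eps_k(Z(0))}$ converge locally uniformly as $k\to\infty$. By \eqref{cauchy}, the supremum over $[0,k]$ of the distance between the $k$th and $(k+1)$st of them has $P^z$-mean at most $C2^{-k}$. So $P^z(A)=1$ for all $z$, and hence $A\in\F_0$. Let $X$ be the limit on $A$, and put $X=Z$ off $A$. Then $X$ is continuous and adapted, and $X(0)=Z(0)$.

Part 1 follows from \eqref{cauchy}, Fatou's lemma and the bound $|Y^\eps-Y|\le|X^\eps-X|+C\eps$. By Part 1 and \eqref{bounds}, the martingales $X_i^\eps(t)$ and $X_i^\eps(t)X_j^\eps(t)-\langle X_i^\eps,X_j^\eps\rangle_t$ converge in $L^1$ to $X_i(t)$ and $X_i(t)X_j(t)-\delta_{ij}t$. The limits are thus martingales, and L\'evy's characterization gives Part 2.

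Finally, $\rho(Z)$ is bounded away from zero on a compact interval disjoint from $B$. By \eqref{bounds}, $Y^\eps$ is constant there for all small $\eps$. Since $Y=\lim_kY^{\eps_k(Z(0))}$ on $A$ and $Y=0$ off $A$, Part 3 follows.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $X$ and $Y$ from Proposition \ref{prop:X} and fix $z\in S$. It remains to prove \eqref{energy}. Since $X$ is a Brownian motion, Lemma \ref{lem:mom} gives
\[
E^z|Y(t)-Y(s)|^4\le C(t-s)^2 .
\]
Given a partition $\pi\subset[0,T]$, let $J_i$ be the indicator of the event that $[t_{i-1},t_i]$ meets $B$. When $J_i=0$ we have $Y(t_i)=Y(t_{i-1})$. By the Cauchy--Schwarz inequality,
\begin{align*}
E^z\sum_i|Y(t_i)-Y(t_{i-1})|^2
&\le\Big(\sum_i\frac{E^z|Y(t_i)-Y(t_{i-1})|^4}{t_i-t_{i-1}}\Big)^{1/2}\Big(E^z\sum_i(t_i-t_{i-1})J_i\Big)^{1/2}\\
&\le(CT)^{1/2}\Big(E^z\,\mathrm{Leb}\{t\in[0,T]:\mathrm{dist}(t,B)\le\|\pi\|\}\Big)^{1/2}.
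\end{align*}
Because $B$ is closed, the last set decreases to $B\cap[0,T]$ as $\|\pi\|\downarrow0$. The right side therefore tends to zero, by Lemma \ref{lem:null} and bounded convergence.
\end{proof}

\begin{remark}
The hypothesis $\alpha>1$ entered only through the linear independence of $v_1$ and $v_2$ in Lemma \ref{lem:null}, and it can be dropped. Repeating that proof with $\frac16(1-2\rho_1)_+^3$ in place of $\frac13(1-\rho_1)_+^3$ in the definition of $G$ gives the second relation $2\ell_1v_1+\ell_2v_2=0$. The two relations force $\ell_1=\ell_2=0$. So the proof covers every $\alpha<2$, including the case $\alpha=1$ of \cite{KR}.
\end{remark}

\section{Proof of Theorem \ref{thm:var}}\label{sec:var}

In this section $C$ may also depend on $z$ and $T$. The exponent $\alpha$ enters through the function
\[
\Phi=r^\alpha\cos(\alpha\theta-\theta_1)
\]
of Varadhan and Williams \cite{VW}. Away from the origin, direct calculation gives $\Delta\Phi=0$, $|\nabla\Phi|=\alpha r^{\alpha-1}$, and $D_j\Phi=0$ on $\partial S_j$. Since $-\theta_1\le\alpha\theta-\theta_1\le\theta_2$, we also have $r^\alpha/C\le\Phi\le r^\alpha$.

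\subsection{Proof of Part 1 of Theorem \ref{thm:var}}

We first make Lemma \ref{lem:null} quantitative.

\begin{lemma}\label{lem:occ}
For $0<\eps\le1$, we have $m_z(\eps,T)\le C\eps^{2-\alpha}$.
\end{lemma}

\begin{proof}
Let $h\ge0$ be continuous with compact support in $(0,\infty)$, and let $g''=h$ with $g(0)=g'(0)=0$. Then $g\circ\Phi\in\N$ and $0\le g(u)\le u\int h$. By Lemmas \ref{lem:mart} and \ref{lem:mom}, $M^{g\circ\Phi}$ is a square integrable martingale. Hence
\[
E^z\int_0^T\big(h(\Phi)|\nabla\Phi|^2\big)(Z(s))\,ds\le2E^z|Z(T)|^\alpha\int_0^\infty h(u)\,du .
\]
Let $h$ increase to $u^{2/\alpha-2}1\{0<u<\delta^\alpha\}$, whose integral is $\alpha\delta^{2-\alpha}/(2-\alpha)$. In the limit, $h(\Phi)|\nabla\Phi|^2\ge\alpha^2$ for $0<r<\delta$. With Condition 3 of Definition \ref{def:sub}, this gives
\[
E^z\int_0^T1\{|Z(s)|<\delta\}\,ds\le C\delta^{2-\alpha},\qquad\delta>0 .
\]

Next choose $w\in\R^2$ with $w\cdot v_1=w\cdot v_2=1$. By Lemma \ref{lem:F},
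\[
1\{\rho(x)\le1/2\}\le w\cdot\Delta F(x)+C\,1\{|x|<2K\},\qquad x\in S .
\]
Put $x=Z(s)/\delta$ with $\delta=2K\eps$, integrate over $[0,T]$, and use \eqref{mean}. We obtain
\[
m_z(\eps,T)\le2\delta\,w\cdot E^zY^\delta(T)+C\delta^{2-\alpha}\le C(\eps+\eps^{2-\alpha})\le C\eps^{2-\alpha}.\qedhere
\]
\end{proof}

We now count the large increments at each scale, a classical way of bounding $p$-variation (see, for example, \cite{PX}).

\begin{proof}[Proof of Part 1 of Theorem \ref{thm:var}]
Let $b=3+2\sup_x|F(x)-x|$. For $0<\eps\le1$, let $N(\eps)$ be the largest number of non-overlapping intervals $[s,t]\subset[0,T]$ with $|Y(t)-Y(s)|>b\eps$. Write
\[
Y=(Z-F_\eps(Z))+Y^\eps+W,\qquad W=X^\eps-X .
\]
Over each such interval, either $Y^\eps$ has an increment of norm greater than $\eps$, or the martingale $W$ has one of norm greater than $2\eps$.

There are at most $V_1(Y^\eps,[0,T])/\eps$ intervals of the first kind. By \eqref{bounds}, this quantity has mean at most $C\eps^{-2}m_z(\eps,T)$. For the second kind, let $\gamma_0=0$ and $\gamma_k=\inf\{t>\gamma_{k-1}:|W(t)-W(\gamma_{k-1})|=\eps\}$. Each interval of that kind contains some $\gamma_k$ in its interior. By orthogonality of martingale increments and \eqref{conv},
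\[
\eps^2E^z\#\{k\ge1:\gamma_k\le T\}\le E^z|W(T)-W(0)|^2\le C\big(\eps^2+m_z(\eps,T)\big).
\]
Lemma \ref{lem:occ} now gives $E^zN(\eps)\le C\eps^{-\alpha}$. Sorting the increments along any partition by size, we find
\[
V_p(Y,[0,T])\le N(1)\Big(2\sup_{t\le T}|Y(t)|\Big)^p+\sum_{k\ge1}(b2^{1-k})^pN(2^{-k}).
\]
The first term is almost surely finite, and for $p>\alpha$ the series has finite mean.
\end{proof}

\subsection{Proof of Part 2 of Theorem \ref{thm:var}}

From here on we use two more published facts. The process $Z$ is strong Markov with respect to the right-continuous filtration $\F_t$ \cite{VW,Wrec}. Also, since $\alpha>0$, it reaches the origin almost surely from every starting point \cite[Theorem 2.2]{VW}.

\begin{lemma}\label{lem:scale}
Let $\lambda>0$, and let $\sigma$ be a $P^z$-a.s.\ finite stopping time with $Z(\sigma)=0$. Under $P^z$, the pair
\[
\lambda^{-1}\big(Z(\sigma+\lambda^2\,\cdot),\ Y(\sigma+\lambda^2\,\cdot)-Y(\sigma)\big)
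\]
is independent of $\F_\sigma$ and has the law of $(Z,Y)$ under $P^0$.
\end{lemma}

\begin{proof}
Definition \ref{def:sub} is invariant under Brownian scaling. By uniqueness and the strong Markov property, $\widetilde Z=\lambda^{-1}Z(\sigma+\lambda^2\,\cdot)$ has law $P^0$ and is independent of $\F_\sigma$. By \eqref{decomp}, the functional $Y^\eps$ evaluated at the path $\widetilde Z$ equals $\lambda^{-1}(Y^{\lambda\eps}(\sigma+\lambda^2\,\cdot)-Y^{\lambda\eps}(\sigma))$. Let $\eps\to0$ and use \eqref{conv}.
\end{proof}

\begin{proof}[Proof of Part 2 of Theorem \ref{thm:var}]
Since $V_\alpha\le V_p^{\alpha/p}$ for $p\le\alpha$, we may take $p=\alpha$. Work under $P^0$, and let $\tau_a$ be the first time that $\Phi(Z)=a$. By Condition 3 of Definition \ref{def:sub}, $\tau_a\to0$ almost surely as $a\downarrow0$. By scaling, every $\tau_a$ is then almost surely finite, and $V_\alpha(Y,[0,\tau_a])$ has the law of $a\zeta$, where $\zeta=V_\alpha(Y,[0,\tau_1])$. It therefore suffices to show that $\zeta=\infty$ almost surely.

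Fix $0<a<1$ and let $\sigma_1=0$. Let $\sigma_k'$ be the first time after $\sigma_k$ that $\Phi(Z)=a$, and let $\sigma_{k+1}$ be the first zero of $Z$ after $\sigma_k'$. By Lemma \ref{lem:scale}, the variables $\zeta_k=V_\alpha(Y,[\sigma_k,\sigma_k'])$ are independent copies of $a\zeta$, and $\zeta_k$ is independent of $\F_{\sigma_k}$.

For $0<\delta<a$, the function $\Phi$ agrees on $\{\Phi>\delta/2\}$ with an element $g\circ\Phi$ of $\N$. So $\Phi(Z)$ is a bounded martingale from time $\sigma_k'$ until it leaves $(\delta,1)$. By optional stopping, and letting $\delta\downarrow0$, it reaches $1$ before $0$ with conditional probability $a$. Thus $\nu=\#\{k:\sigma_k<\tau_1\}$ satisfies $P^0(\nu\ge k)=(1-a)^{k-1}$. Since $V_\alpha$ is superadditive over intervals,
\begin{equation}\label{super}
\zeta\ge\sum_{k=1}^{\nu}\zeta_k+\zeta',\qquad\text{where }\zeta'=V_\alpha(Y,[\sigma_1',\sigma_2\wedge\tau_1]).
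\end{equation}
On $\{\nu\ge2\}$ we have $\zeta'>0$ almost surely. Otherwise the planar Brownian motion $Z(\sigma_1')+X(\sigma_1'+\cdot)-X(\sigma_1')$, which starts away from the origin, would hit it with positive probability. Since $\{\nu\ge k\}\in\F_{\sigma_k}$, taking means in \eqref{super} gives $E^0\zeta\ge E^0\zeta+E^0\zeta'$. Hence $E^0\zeta=\infty$.

Finally, fix $0<\beta<1$ and take $a=\beta/n$. Then $P^0(\nu\ge n)\ge1-\beta$. The sum $\zeta_1+\dots+\zeta_n$ is distributed as $\beta$ times the average of $n$ independent copies of $\zeta$, so it tends to infinity in probability as $n\to\infty$. By \eqref{super}, $P^0(\zeta=\infty)\ge1-\beta$. Let $\beta\downarrow0$.
\end{proof}

\section{Proof of Theorem \ref{thm:esp}}\label{sec:esp}

We keep the case distinction and the zero-one argument of \cite{LRZ}. The behavior of $Y$ away from the vertex can now be read off from \eqref{lap}.

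\begin{proof}[Proof of Theorem \ref{thm:esp}]
By \eqref{angles}, $-S\subset\mathcal C$. If $(\phi,\eta)$ solves the ESP for $X$, then $-X(1)=\eta(1)-\phi(1)\in\mathcal C$. The law of $X(1)$ has full support, so almost sure solvability forces $\mathcal C=\R^2$.

Conversely, let $\mathcal C=\R^2$. Only \eqref{esp} needs to be checked for $(Z,Y)$. Suppose first that $Z$ has no zero in $(s,t)$. For $[s',t']\subset(s,t)$ and all small $\eps$, \eqref{lap} and \eqref{decomp} give
\[
Y^\eps(t')-Y^\eps(s')=\sum_{j=1}^2\frac{v_j}{\eps}\int_{s'}^{t'}\big(1-\rho_j(Z(u))/\eps\big)_+\,du .
\]
The coefficient of $v_j$ is non-negative, and it vanishes for small $\eps$ unless $Z$ meets $\partial S_j$ during $[s',t']$. Letting $\eps\to0$ along the sequence $\eps_k(z)$, and then $s'\downarrow s$ and $t'\uparrow t$, proves \eqref{esp}.

Suppose next that $Z$ has a zero in $(s,t)$. Then the first zero after some rational time lies in $(s,t)$. We claim that, almost surely, $Z$ visits both sets $\partial S_j\setminus\{0\}$ immediately after each of these countably many stopping times. The right side of \eqref{esp} is then $\mathcal C=\R^2$, and there is nothing more to prove.

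By the strong Markov property, the claim reduces to $P^0(T_j=0)=1$, where $T_j$ is the hitting time of $\partial S_j\setminus\{0\}$. Scaling shows that $T_j\in\{0,\infty\}$ almost surely. By Lemma \ref{lem:null}, there is a fixed time at which $Z$ is almost surely in the interior of $S$. From then on it has the increments of $X$ until it reaches $\partial S$, and it does so in $\partial S_j\setminus\{0\}$ with positive probability. Thus $P^0(T_j=0)=P^0(T_j<\infty)>0$, and Blumenthal's zero-one law completes the proof.
\end{proof}

\end{document}
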